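# Closed forms and elliptic extensions for the determinants behind the Robbins–Zeilberger constant term identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krattenthaler's proof of the Robbins–Zeilberger constant term identity rests on a two-parameter determinant, which he factored up to an unknown polynomial. We evaluate this determinant for all values of its parameters, and prove both conjectures of his paper. We also find and evaluate a $q$-analogue, which was missing. It is a special case of an elliptic determinant evaluation with three further parameters. As applications, we obtain an elliptic extension of the Robbins–Zeilberger product formula and a one-parameter extension of the constant term identity itself.

## 1. Introduction

This paper starts from a conjecture of Krattenthaler [9, (3.74)] about the determinant
$$D(x,y;n):=\det_{0\le i,j\le n-1}\big(d(x+2i-j,\,y+2j-i)\big),\qquad d(a,b):=\sum_{r\le b}\binom{a+b}r-\sum_{r\le a}\binom{a+b}r .$$
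We use the shifted factorial $(a)_k=\Gamma(a+k)/\Gamma(a)$, also for negative $k$, and the abbreviation
$$\nu_i:=\frac{i!\,(x+y+i)!\,(2x+y+2i+2)_i\,(x+2y+2i+2)_i}{(x+2i)!\,(y+2i)!}.$$

**Conjecture.** *Let $x\ge0$, $0\le m\le n$ and $y=x+m$. Define $P_3$ by*
$$D(x,y;n)=\frac{(2x+m)!}{(x+\lfloor m/2\rfloor)!\,y!}\,\frac{(x+\lceil m/2\rceil+\frac12)_{\lfloor n/2\rfloor}}{(\frac12)_{\lfloor n/2\rfloor}}\,P_3(x;m,n)\prod_{i=1}^{n-1}\nu_i.\tag{1.1}$$
*Then $P_3$ is a polynomial in $x$ of degree exactly $\lfloor m/2\rfloor$. For $n$ of fixed parity, its coefficient of $x^e$ is a polynomial in $n$ which has degree $\lfloor m/2\rfloor-e$ and positive integer coefficients.*

(The case $m=0$, $n$ odd, where the determinant vanishes by skew-symmetry, has to be excluded.)

The determinant comes from a constant term identity conjectured by Robbins and Zeilberger [17] and proved in [9, Theorem 11]. For $x=0$ that identity amounts to Andrews's enumeration [2] of totally symmetric self-complementary plane partitions. The central step in [9] is Theorem 2 of that paper. It shows, for $m\le n$, that $P_3$ is a polynomial of degree at most $\lfloor m/2\rfloor$, and it gives a procedure for computing it when $m$ is fixed. Two simpler determinants of [9] have $q$-analogues [10], but it is recorded in [9] that none is known for $D(x,y;n)$. We are not aware of later progress on this problem or on the Conjecture.

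We settle both, as follows.

In Section 2 we write $D(x,y;n)$ as a product times a single sum, with no restriction relating $m$ and $n$ (Theorem 1). From this we deduce the Conjecture, and also the second conjecture of [9] (Theorem 2).

In Sections 3 and 4 we pass to theta functions. The main result is Theorem 7, which evaluates an elliptic extension of $D(x,y;n)$ by two terminating very-well-poised series. Besides the base $q$ and the nome $p$, it contains three free parameters. The $q$-analogue is Corollary 8.

In Section 5 we show that the skew-symmetric member of this family has a Pfaffian which factors completely (Theorem 9). Its rational case gives a short new proof of the Robbins–Zeilberger identity. In Section 6 we insert a further parameter into that identity (Theorem 10). The classical identities that we use are collected in the Appendix. We have not found a combinatorial interpretation of $q$ and $p$.

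Several ideas are borrowed. The condensation proof of Proposition 3 is Amdeberhan's argument for the rational and the $q$-case (see [1] and [9, Section 1]). The reduction of the Pfaffian to a determinant of that type goes back, in the rational case with $x=0$, to Andrews and Burge [4]. The proof of Theorem 4 uses a change of basis in the spirit of Rosengren [13]. The closest elliptic results are due to Warnaar [15]. His Theorem 4.17 extends a different relative of these determinants, that of Andrews and Stanton [5], and our (4.5) is a quadratic transformation of the type of his Theorem 4.2. Finally, the case $x=0$ of the problem in Section 6 is implicit in work of Ayyer and Chhita [6].

*Convention.* To any pairs of integers $(a,b)$ and $(x,y)$ we attach
$$\alpha=\tfrac{2a+b}3,\quad \beta=\tfrac{a+2b}3,\quad s=a+b,\qquad\qquad X=\tfrac{2x+y}3,\quad Y=\tfrac{x+2y}3,\quad N=x+y .$$
In the $(i,j)$-entry of a matrix, $a$ and $b$ stand for $x+2i-j$ and $y+2j-i$. There $\alpha=X+i$ depends only on the row, and $\beta=Y+j$ only on the column.

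## 2. A closed form for the two-parameter family of determinants

Transposition gives $D(y,x;n)=(-1)^nD(x,y;n)$, so it suffices to treat $x\le y$.

**Theorem 1.** *For all integers $0\le x\le y$ and $n\ge1$,*
$$D(x,y;n)=2^{x-y}\binom{2y}y\prod_{i=1}^{n-1}\nu_i\cdot\sum_{k\in\mathbb Z}\binom{y-x}{n-2k}\frac{(y+\frac12)_k}{(\frac12)_k}.\tag{2.1}$$

*Proof.* We use Theorems 10 and 8 of [9], which read
$$\det_{0\le i,j\le n-1}\Big(\frac{(s-1)!}{a!\,b!}\Big)=\prod_{i=0}^{n-1}\frac{i!\,(N+i-1)!\,(3X+2i)_i\,(3Y+2i)_i}{(x+2i)!\,(y+2i)!},\tag{2.2}$$
$$\det_{0\le i,j\le n-1}\Big(\frac{(s-1)!\,(b-a)}{(a+1)!\,(b+1)!}\Big)=\prod_{i=0}^{n-1}\frac{i!\,(N+i-1)!\,(3X+2i+1)_i\,(3Y+2i+1)_i}{(x+2i+1)!\,(y+2i+1)!}\cdot\sum_{k=0}^n(-1)^k\binom nk(x)_k(y)_{n-k}.\tag{2.3}$$
Put $m=y-x$. Define $R_n$ by $D(x,y;n)=R_n\,\nu_0\cdots\nu_{n-1}$ and $R_0=1$. Define $w_n$ by $w_{-1}=0$ and
$$\sum_{n\ge0} w_nz^n=(1+z)^{-x-1}(1-z)^{-y-1}=(1+z)^m(1-z^2)^{-y-1}.$$

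*Step 1. A first-order relation.* In the matrix of $D(x,y;n+1)$, subtract from each column twice the preceding one, starting from the right. The entries with $j\ge1$ become $s!\,(3\beta+1)/((a+1)!\,b!)$. Then treat the rows in the same way. The entries with $i,j\ge1$ become
$$\frac{(s-1)!\,(b-a)(3\alpha+1)(3\beta+1)}{(a+1)!\,(b+1)!},$$
as in [9, (3.4)]. Leading principal minors are unchanged. We apply (A.1) to the new matrix.

By (2.3) at $(x+1,y+1)$, the minor with rows and columns $1,\dots,n$ equals $w_n\nu_1\cdots\nu_n$. In the minor with rows $0,\dots,n-1$ and columns $1,\dots,n$ we can undo the row operations. By (2.2) at $(x,y+2)$, it equals
$$\prod_{i=0}^{n-1}\frac{i!\,(N+i+1)!\,(3X+2i+2)_i\,(3Y+2i+4)_{i+1}}{(x+2i)!\,(y+2i+2)!}.$$
The opposite minor is $(-1)^n$ times this expression with $x$ and $y$ interchanged. The product of these two minors is therefore $(-1)^n\binom{N+n}n\prod_{i=0}^{n-1}\nu_i\nu_{i+1}$, and (A.1) becomes
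$$R_nw_n-R_{n+1}w_{n-1}=(-1)^n\binom{N+n}n.\tag{2.4}$$
This holds for $n=0$ as well.

*Step 2. A three-term recurrence.* Differentiating the generating function gives $nw_n=mw_{n-1}+(N+n)w_{n-2}$. Add $n$ times (2.4) to $N+n$ times (2.4) at $n-1$. The right-hand sides cancel, and what remains is $w_{n-1}$ times the relation
$$nR_{n+1}=mR_n+(N+n)R_{n-1}\qquad(n\ge1).\tag{2.5}$$
We have $w_{n-1}>0$ unless $m=0$ and $n$ is even. In that case $R_{n\pm1}=0$ by skew-symmetry. Hence (2.5) always holds.

*Step 3. Solution of the recurrence.* Let $S_n$ be the sum in (2.1), for $n\in\mathbb Z$, and let $t_k=(y+\frac12)_k/(\frac12)_k$. With $j=n-2k$ we have
$$n\binom m{j+1}-m\binom mj-(N+n)\binom m{j-1}=(2k-1)\binom m{j+1}-(2y+2k+1)\binom m{j-1}.$$
Multiply by $t_k$ and sum over $k$. Since $(2y+2k+1)t_k=(2k+1)t_{k+1}$, the right-hand side telescopes. So $S_n$ satisfies (2.5) for every integer $n$. In particular, $mS_0+NS_{-1}=0$.

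We claim that
$$S_0=2^m\binom{x+y}y\Big/\binom{2y}y,\qquad S_1=2^m\,d(x,y)\Big/\binom{2y}y .$$
This is clear for $x=y$. If $x\ge1$ is lowered by $1$, then $S_n$ is replaced by $S_n+S_{n-1}$. The claim is preserved, because $S_0+S_{-1}=2xS_0/N$ and $d(x,y)+\binom{x+y}y=2d(x-1,y)$.

Since $\nu_0=\binom{x+y}y$, we have $R_n=S_n/S_0$ for $n=0,1$, and hence for all $n$. This is (2.1). ∎

Now let $\varepsilon\in\{0,1\}$ be the parity of $n$, and let $m\ge\varepsilon$. Put $h=\lfloor m/2\rfloor$ and $\delta=\lfloor(m-\varepsilon)/2\rfloor$. Thus $h-\delta=1$ if $m$ is even and $n$ is odd, and $h=\delta$ otherwise. Define
$$\Omega(u,v):=\sum_{j=0}^{\delta}\binom m{2j+\varepsilon}(v-j+1)_j\,(u+v+\lceil m/2\rceil)_{h-j},\qquad \gamma_j:=\frac{2^jm^\varepsilon(\delta-j+1)_j\,(m-\delta)_j}{(2j+\varepsilon)!}.$$
The second conjecture of [9] says that the polynomial [9, (4.58)], which is $\Omega(x,\lfloor n/2\rfloor)$, has the properties conjectured for $P_3$.

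**Theorem 2.** *For all $n\ge1$ and $m\ge\varepsilon$,*
$$P_3(x;m,n)=\Big(x+\frac{m+n}2\Big)_{h-\delta}\ \sum_{j=0}^\delta\gamma_j\,2^j\Big(\frac{n+\varepsilon}2\Big)_j(x+1)_{\delta-j},\tag{2.6}$$
$$\Omega(x,\lfloor n/2\rfloor)=\Big(x+\frac{m+n-1}2\Big)_{h-\delta}\ \sum_{j=0}^\delta\gamma_j\,2^j\Big(\frac{n+\varepsilon+1}2\Big)_j(x)_{\delta-j}.\tag{2.7}$$
*On each right-hand side, the coefficient of $x^en^f$ is a positive integer if $e+f\le h$, and is zero otherwise. In particular, both conjectures of [9] hold, and the hypothesis $m\le n$ is unnecessary.*

*Proof.* In (2.1) put $k=\lfloor n/2\rfloor-j$, and use
$$2^{-m}\binom{2y}y=\frac{(2x+m)!}{(x+h)!\,y!}\,(y-h+\tfrac12)_h .$$
Comparison with (1.1) gives $P_3=\Omega(x+1,\lfloor n/2\rfloor-\frac12)$.

With $B=u+v+\lceil m/2\rceil$ we have
$$\Omega(u,v)=m^\varepsilon(B)_h\ {}_3F_2\!\left[\begin{matrix}-\delta,\ \delta+\varepsilon+\frac12-m,\ -v\\ \varepsilon+\frac12,\ 1-u-v-m\end{matrix};1\right]=(B)_{h-\delta}\sum_{j=0}^\delta\gamma_j\,2^j(v+\varepsilon+\tfrac12)_j\,(u)_{\delta-j},$$
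where the second equality is (A.4). This proves (2.6) and (2.7).

For $(m,\varepsilon)=(2\delta,0)$, $(2\delta+1,0)$, $(2\delta+1,1)$, $(2\delta+2,1)$, the number $\gamma_j$ equals, respectively,
$$2^{j-1}\Big(\tbinom{\delta+j}{2j}+\tbinom{\delta+j-1}{2j}\Big),\qquad 2^j\tbinom{\delta+j}{2j},\qquad 2^j\Big(\tbinom{\delta+j+1}{2j+1}+\tbinom{\delta+j}{2j+1}\Big),\qquad 2^{j+1}\tbinom{\delta+j+1}{2j+1}.$$
These are positive integers. Hence the sums in (2.6) and (2.7) have nonnegative integer coefficients and total degree $\delta$. Every monomial $x^en^f$ with $e+f\le\delta$ occurs: take $j=f$ in (2.6), and $j=\delta-e$ in (2.7).

The linear prefactor is present only in the fourth case. Its three coefficients are positive, and its denominator $2$ is absorbed by the even numbers $\gamma_j$. ∎

## 3. Two families of elliptic determinants

From now on, $[u]$ denotes either $u$ (the *rational case*), or
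$$[u]=q^{-u/2}\,\theta(q^u),\qquad \theta(z)=\prod_{j\ge0}(1-p^jz)(1-p^{j+1}/z),\qquad 0\le|p|<1 .$$
A value of $\log q$ is fixed, and we assume that $[k]\ne0$ for all integers $k\neq0$. The function $[u]$ is odd. We write
$$[u]_k=[u][u+1]\cdots[u+k-1],\qquad\langle u\rangle_k=[u][u+2]\cdots[u+2k-2],\qquad\{u\}=[2u]/[u],$$
and $\langle u,v,\dots\rangle_k=\langle u\rangle_k\langle v\rangle_k\cdots$. Further, $[k]!=[1]_k$ and $\{k\}!=\{1\}\cdots\{k\}$, so that $[k]!\,\{k\}!=\langle2\rangle_k$. As usual, $1/[k]!=0$ for $k<0$. For integers $a,b$ with $a+b\ge1$ put
$$\mu(a,b):=\frac{[a+b-1]!}{[a]!\,[b]!\,\{a+b\}!}.$$

Our first determinant extends (2.2) and its $q$-analogue from [10].

**Proposition 3.** *For integers $x,y$ with $x+y\ge1$, the determinant $K_n(x,y):=\det_{0\le i,j\le n-1}(\mu(a,b))$ equals $\prod_{i=0}^{n-1}\kappa_i(x,y)$, where*
$$\kappa_i(x,y)=\frac{\langle2\rangle_i\,\langle2\rangle_{N+i-1}\,[3X+2i]_i\,[3Y+2i]_i}{[x+2i]!\,[y+2i]!\,\{N+2i\}!\,\{N+2i-1\}!}.$$

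*Proof.* The cases $n=0,1$ are clear. If $x<0$ or $y<0$, both sides vanish for $n\ge1$. For $x,y\ge0$ we use induction on $n$. By (A.1),
$$K_{n+1}(x,y)K_{n-1}(x+1,y+1)=K_n(x,y)K_n(x+1,y+1)-K_n(x+2,y-1)K_n(x-1,y+2).$$
Here $K_{n-1}(x+1,y+1)\ne0$ by induction, so it suffices to check this relation for the claimed products. After division by the first term on the right, it reads
$$\frac{[2n][3X+2n][3Y+2n]}{[2N+2n][x+2n][y+2n]}=1-\frac{[N][x][y]\{N+2n\}}{[2N+2n][x+2n][y+2n]}.$$
This is (A.5) with $(z_1,z_2,z_3,z_4)=(\frac{3N}2+2n,\ \frac N2,\ \frac N2+2n,\ \frac{x-y}2)$. ∎

The additional parameters enter through the vector space $\mathcal L$ spanned by the functions
$$\ell(u)=[u+c_1][u+c_2][u+c_3],\qquad c_1+c_2+c_3=0 .$$
By Lemma A1, $\mathcal L$ contains $\{u\}$. It also contains $q^{u/2}$ if $p=0$, and $1$ in the rational case.

Let $\ell\in\mathcal L$ and $s\ge1$. Multiplying the case $k=0$ of (A.9) by $[s-1]!/([s+1]\,[a+1]!\,[b+1]!\,\{s+1\}!)$, we obtain
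$$\begin{aligned}&[3\beta+1]\big(\ell(-2\alpha-1)\,\mu(a+1,b)-\ell(\alpha)\,\mu(a-1,b+1)\big)\\&\qquad=[3\alpha+1]\big(\ell(-\beta)\,\mu(a+1,b-1)-\ell(2\beta+1)\,\mu(a,b+1)\big).\end{aligned}\tag{3.1}$$
For $\alpha,\beta\ge0$ we denote the common value by $[3\alpha+1][3\beta+1]\,e_\ell(a,b)$. In the rational case, $e_1(a,b)$ is $2^{-s-1}$ times the entry in (2.3). Put
$$C_k(x,y,n):=\frac{[3X-1+4k]}{[3X-1]}\,\frac{\langle3X-1,\,-2n,\,2N+2n\rangle_k\ [x]_{2k}}{\langle2,\,3X+2n+1,\,1-y-2n\rangle_k\ [N]_{2k}}.$$

**Theorem 4.** *Let $x,y\ge1$, $n\ge0$ and $\ell\in\mathcal L$. Then $E_n(x,y;\ell):=\det_{0\le i,j\le n-1}(e_\ell(a,b))$ equals*
$$\frac{K_n(x+1,y)}{\prod_{i=0}^{n-1}[3X+3i+1]}\ \sum_{k=0}^n(-1)^kC_k(x,y,n)\,\Phi_k(\ell),\qquad \Phi_k(\ell):=\prod_{i=0}^{k-1}\ell(X+2i)\prod_{i=k}^{n-1}\ell(-2X-2i-1).\tag{3.2}$$

*Proof.* We regard both sides as functions of $\ell$. We show that they lie in a space whose elements are determined by their values on a one-parameter family of $\ell$'s, and then compare them on that family.

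*Step 1. Two expansions.* Consider the matrix $\big(\mu(x-1+2i-j,\ y+1+2j-i)\big)$ with $0\le i\le n$ and $0\le j\le n-1$. Let $M_r$ be its minor without row $r$, so that $M_0=K_n(x+1,y)$. By the left-hand side of (3.1), row $i$ of $E_n$ is a combination of rows $i$ and $i+1$ of this matrix. Multilinearity gives
$$E_n\prod_{i=0}^{n-1}[3X+3i+1]=\sum_{r=0}^n(-1)^rM_r\Psi_r(\ell),\qquad\Psi_r(\ell):=\prod_{i=0}^{r-1}\ell(X+i)\prod_{i=r}^{n-1}\ell(-2X-2i-1).\tag{3.3}$$
The right-hand side of (3.1) gives a similar expansion by columns. If $\ell(-Y)=0$, only one of its terms survives:
$$E_n(x,y;\ell)=(-1)^nK_n(x,y+1)\prod_{j=0}^{n-1}\frac{\ell(2Y+2j+1)}{[3Y+3j+1]}\qquad\text{if }\ell(-Y)=0.\tag{3.4}$$

*Step 2. A space of dimension $n+1$.* Let $W_n$ be the span of the $n+1$ functions
$$\ell\mapsto\prod_{i=0}^{k-1}\ell(X+2i)\prod_{i=0}^{l-1}\ell(X+2i+1),\qquad k+l=n .$$
For $k+l=n$, relation (A.8) expresses $\ell(-2X-2n-1)$ linearly in terms of $\ell(X+2k)$ and $\ell(X+2l+1)$, because $[2k-2l-1]\ne0$. Hence $\ell(-2X-2n-1)\,W_n\subseteq W_{n+1}$. The first product in $\Psi_r$ lies in $W_r$, and the first product in $\Phi_k$ lies in $W_k$. It follows that all $\Psi_r$, all $\Phi_k$, and $E_n$ lie in $W_n$.

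Consider the family $\ell^c(u)=[u+Y][u+c][u-Y-c]$, $c\in\mathbb C$. For $c=-X-2k$ we have
$$\begin{aligned}\ell^c(X+2i)&=[N+2i][2i-2k][x+2i+2k],\\ \ell^c(-2X-2i-1)&=-[x+2i+1][3X+2i+2k+1][N+2i-2k+1].\end{aligned}$$
So $\Phi_k(\ell^c)\ne0$, while $\Phi_j(\ell^c)=0$ for $j>k$. Therefore $\Phi_0,\dots,\Phi_n$ are linearly independent on this family. Consequently they form a basis of $W_n$, and an element of $W_n$ is determined by its values on the family.

*Step 3. Comparison on the family.* For generic $c$, the sum $\sum_k(-1)^kC_k\,\Phi_k(\ell^c)/\Phi_0(\ell^c)$ is the left-hand side of (A.7) with
$$A=3X-1,\qquad (b_1,b_2,b_3,b_4)=(X+c,\ X-Y-c,\ x,\ 2N+2n).$$
Indeed, the factors $\langle N\rangle_k$ and $\langle x+1\rangle_k$ cancel. Summing the series, we get
$$\sum_{k=0}^n(-1)^kC_k\,\Phi_k(\ell^c)=(-1)^n\frac{\langle x+1,\,3X+1\rangle_n}{\langle y+1,\,3Y+1\rangle_n}\prod_{j=0}^{n-1}\ell^c(2Y+2j+1),$$
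and by continuity this holds for all $c$. By (3.4) and Step 2, $E_n$ is a constant multiple of $\sum_k(-1)^kC_k\Phi_k$ on all of $\mathcal L$. To find the constant, take $c=-X$. Then only $r=0$ survives in (3.3), only $k=0$ survives in (3.2), and $\Psi_0=\Phi_0\neq0$. ∎

The freedom in $\ell$ allows us to isolate each minor $M_r$.

**Corollary 5.** *For $x,y\ge1$ and $0\le r\le n$,*
$$\frac{M_r}{M_0}=\sum_{k=r}^nC_k(x,y,n)\,\frac{\langle3X+2r-1\rangle_k\ [r]_{2k-2r}}{\langle2\rangle_{k-r}\,[3X+2r-1]_r\,[3X+3r]_{2k-2r}}.\tag{3.5}$$

*Proof.* The case $r=0$ is trivial, so let $r\ge1$. By (3.2) and (3.3),
$$\sum_t(-1)^tM_t\Psi_t=M_0\sum_k(-1)^kC_k\Phi_k .$$
Take $\ell(u)=[u+2X+2r-1][u-X-r+1-\eta][u-X-r+\eta]$. The terms with $t<r$ or $k<r$ vanish. For $k\ge r$ we have, as $\eta\to0$,
$$\begin{gathered}\prod_{i=0}^{r-1}\ell(X+i)\sim[\eta]\,[3X+2r-1]_r\,[r]!\,[r-1]!,\qquad\prod_{i=0}^{k-1}\ell(X+2i)\sim[\eta]\,\langle3X+2r-1\rangle_k\,[r]!\,[2k-r-1]!,\\ \prod_{i=r}^{k-1}\ell(-2X-2i-1)\to(-1)^{k-r}\langle2\rangle_{k-r}\,[3X+3r]_{2k-2r}\ne0.\end{gathered}$$
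Moreover, $\Psi_t/\Psi_r\to0$ for $t>r$, since $\ell(X+r)\to0$. Dividing by $\Psi_r$ and letting $\eta\to0$ gives (3.5). ∎

## 4. An elliptic extension of the determinant $D(x,y;n)$

In this section, $\ell\in\mathcal L$ has no zero in $\frac13\mathbb Z$. We choose nowhere vanishing functions $f,g$ on $\frac13\mathbb Z$ with
$$\frac{f(u)}{f(u-1)}=\frac{\ell(-2u-1)}{\ell(u)},\qquad\frac{g(u)}{g(u-1)}=\frac{\ell(2u+1)}{\ell(-u)}.$$
For $a+b\ge0$ put
$$F(a,b)=f(\alpha)g(\beta)\frac{[3\beta+1]}{\ell(2\beta+1)}\,\mu(a+1,b),\qquad G(a,b)=f(\alpha)g(\beta)\frac{[3\alpha+1]}{\ell(-2\alpha-1)}\,\mu(a,b+1).$$
For $a+b\ge1$, identity (3.1) becomes
$$F(a,b)-F(a-2,b+1)=G(a+1,b-2)-G(a,b).\tag{4.1}$$
Our substitute for a partial sum of binomial coefficients is
$$U(a,b):=\sum_{0\le t\le b/2}F(a+t,\,b-2t)\qquad(\alpha\ge0).$$

**Lemma 6.** *Let $\alpha,\beta\ge0$. Then $U(a,b)-U(a+1,b-2)=F(a,b)$. If $\alpha\ge1$, then also $U(a,b)-U(a-2,b+1)=-G(a,b)$.*

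*Proof.* The first assertion is clear, and so is the second for $b\le-2$. For $b\ge-1$, sum (4.1) over the points $(a',b')=(a+t,b-2t)$ with $0\le t\le(b+1)/2$. This is allowed, since $2a'+b'\ge3$ and $b'\ge-1$ imply $a'+b'\ge1$. The right-hand side telescopes, and $G$ vanishes when its second argument is at most $-2$. ∎

By Proposition 3, the determinant $\det_{0\le i,j\le n-1}(F(a,b))$ equals the product
$$H_n(x,y):=\prod_{i=0}^{n-1}\frac{f(X+i)\,g(Y+i)\,[3Y+3i+1]}{\ell(2Y+2i+1)}\ \kappa_i(x+1,y).\tag{4.2}$$
We also need the very-well-poised series
$$V(x,y,n):=\sum_k(-1)^kC_k(x,y,n)\prod_{i=0}^{k-1}\frac{\ell(X+2i)}{\ell(-2X-2i-1)}.\tag{4.3}$$
The range is $0\le k\le n$ if $x,y\ge1$ and $n\ge0$. It is $0\le k\le-x/2$ if $x,y\le0$ and $n\le-1$. In neither case does a denominator vanish.

**Theorem 7.** *For all integers $x,y\ge0$, $n\ge1$, and every $\lambda\in\mathbb C$,*
$$\begin{aligned}&\det_{0\le i,j\le n-1}\big(\lambda+U(x+2i-j,\ y+2j-i)\big)\\&\qquad=H_n(x,y)\,V(-y,-x,-n)+\lambda\,H_{n-1}(x+1,y+1)\,V(x+1,y+1,n-1).\end{aligned}\tag{4.4}$$

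*Proof.* Subtract from each column the preceding one, starting from the right. By Lemma 6, the entries with $j\ge1$ become $F(a,b)$. So $\lambda$ remains only in column $0$.

*Step 1. The coefficient of $\lambda$.* This coefficient is the determinant with column $0$ replaced by ones. Taking differences of consecutive rows turns it into the determinant, over $1\le i,j\le n-1$, of
$$F(a,b)-F(a-2,b+1)=\frac{f(\alpha)g(\beta)\,[3\alpha+1][3\beta+1]}{\ell(-2\alpha-1)\,\ell(2\beta+1)}\,e_\ell(a,b).$$
Theorem 4 at $(x+1,y+1)$ now gives the second term of (4.4). From here on, $\lambda=0$.

*Step 2. An expansion of column $0$.* Let $(a,b)=(x+2i,y-i)$ with $i\ge0$, so that $s=N+i$. For $0\le k\le y/2$ put
$$\tau_k(i)=\frac{[3Y+1-4k]\,[s-2k]!\,\langle2s+4-2k\rangle_k}{[a+1]!\,[b-2k]!\,\{s+1\}!\,\langle a+3\rangle_k},\qquad B_k=\frac{\prod_{t=0}^{k-1}\ell(2t-Y)}{\prod_{t=0}^{k}\ell(2Y+1-2t)}.$$
We claim that
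$$U(x+2i,y-i)=f(X+i)\,g(Y)\sum_{0\le k\le y/2}B_k\,\tau_k(i).\tag{4.5}$$
Both sides vanish for $i>y$, so it suffices to compare their differences in $i$. For $i\ge1$ set
$$\pi_k=\frac{[s-2k-1]!\,\langle2s+4-2k\rangle_k}{[s+1]\,[a+1]!\,[b+1-2k]!\,\{s+1\}!\,\langle a+3\rangle_k},\qquad\sigma_k=\frac{[s+1-2k]!\,\langle2s+4-2k\rangle_k}{[s+1]\,[a]!\,[b+1-2k]!\,\{s+1\}!\,\langle a+1\rangle_k}.$$
Directly from the definitions,
$$\begin{aligned}\tau_k(i)&=\pi_k\,[3Y+1-4k]\,[s+1][s-2k][b+1-2k],\\ \tau_k(i-1)&=\pi_k\,[3Y+1-4k]\,[a][a+1+2k][2s+2-2k],\\ \sigma_k&=\pi_k\,[s-2k][s+1-2k][a+1+2k],\\ \sigma_{k+1}&=\pi_k\,[b-2k][b+1-2k][2s+2-2k].\end{aligned}\tag{4.6}$$
Thus (A.9), multiplied by $\pi_k$, reads
$$\ell(-2\alpha-1)\,\tau_k(i)-\ell(\alpha)\,\tau_k(i-1)=[3\alpha+1]\big(\ell(2k-Y)\,\sigma_{k+1}-\ell(2Y+1-2k)\,\sigma_k\big).$$
Multiply by $f(\alpha)g(Y)B_k/\ell(-2\alpha-1)$ and sum over $k$. On the left we obtain the difference between the right-hand sides of (4.5) at $i$ and at $i-1$. On the right the sum telescopes. As $\sigma_0=\mu(a,b+1)$ and $\sigma_{\lfloor y/2\rfloor+1}=0$, its value is $-G(a,b)$. By Lemma 6, this proves (4.5).

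*Step 3. Each term of the expansion contributes a product.* Let $\Delta_k$ be the $n\times n$ determinant with entries $\tau_k(i)$ in column $0$ and $\mu(a+1,b)$ in the other columns. The term $k=0$ of (4.5) is $F(x+2i,y-i)$. Hence $\Delta_0\neq0$ by Proposition 3, and our determinant equals
$$H_n(x,y)\sum_{0\le k\le y/2}\frac{B_k\,\Delta_k}{B_0\,\Delta_0}.\tag{4.7}$$

Introduce $\ell_k(u)=[u+Y+1][u+Y-2k][u-2Y-1+2k]$, which belongs to $\mathcal L$. The first two lines of (4.6) show that
$$\ell_k(-2X-2i-1)\,\tau_k(i)=\ell_k(X+i)\,\tau_k(i-1).$$
For $i=n-1,\dots,1$, replace row $i$ of $\Delta_k$ by $\ell_k(-2X-2i-1)$ times row $i$ minus $\ell_k(X+i)$ times row $i-1$. This clears column $0$ below its top entry. The entries with $i,j\ge1$ become $[3\alpha+1]\,e_{\ell_k}(a,b)$.

Since $\ell_k(-Y-1)=0$, formula (3.4) applies to $E_{n-1}(x+1,y+1;\ell_k)$. So, up to a factor independent of $k$, $\Delta_k$ equals
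$$\tau_k(0)\prod_{i=1}^{n-1}\frac{\ell_k(2Y+2i+1)}{\ell_k(-2X-2i-1)}=\tau_k(0)\prod_{i=1}^{n-1}\frac{-[3Y+2i+2]\,[3Y+2i+1-2k]\,[2i+2k]}{[x+2i]\,[x+2i+1+2k]\,[2N+2i+2-2k]}.$$
None of these brackets vanishes. We conclude that
$$\frac{\Delta_k}{\Delta_0}=\frac{\tau_k(0)}{\tau_0(0)}\cdot\frac{\langle-3Y-1,\ 2n,\ x+3,\ -2N-2n\rangle_k}{\langle1-3Y-2n,\ 2,\ x+2n+1,\ -2N-2\rangle_k},$$
where
$$\frac{\tau_k(0)}{\tau_0(0)}=(-1)^k\,\frac{[3Y+1-4k]}{[3Y+1]}\,\frac{[-y]_{2k}\,\langle-2N-2\rangle_k}{[-N]_{2k}\,\langle x+3\rangle_k}.$$
Hence $\Delta_k/\Delta_0=(-1)^kC_k(-y,-x,-n)$. Finally, $B_k/B_0=\prod_{t=0}^{k-1}\ell(2t-Y)/\ell(2Y-2t-1)$. So the sum in (4.7) is $V(-y,-x,-n)$. ∎

We now specialize Theorem 7 to a $q$-analogue of $D(x,y;n)$. With the standard notation for $q$-shifted factorials and $q$-binomial coefficients, let
$$d_q(a,b):=-1+\frac2{(-q;q)_{a+b+1}}\sum_{0\le r\le b}q^{\binom{r+1}2}\begin{bmatrix}a+b+1\\ r\end{bmatrix}_q .$$
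Pascal's rule gives $d_1(a,b)=2^{-a-b}d(a,b)$. Therefore, at $q=1$, the following determinant is $2^{-n(x+y+n-1)}D(x,y;n)$.

**Corollary 8.** *Take $p=0$, $\ell(u)=q^{u/2}$ and $g(u)=1/f(u)=q^{u(3u+5)/4}$ in (4.2) and (4.3). Then, for $x,y\ge0$ and $n\ge1$,*
$$\begin{aligned}&\det_{0\le i,j\le n-1}\big(d_q(x+2i-j,\ y+2j-i)\big)\\&\qquad=2^nH_n(x,y)\,V(-y,-x,-n)-2^{n-1}H_{n-1}(x+1,y+1)\,V(x+1,y+1,n-1).\end{aligned}$$

*Proof.* Put $c_s(r)=q^{\binom{r+1}2}\left[{s\atop r}\right]_q$. With the stated choices,
$$F(a,b)=q^{\binom b2}\frac{(1-q^{a+2b+1})\,(q;q)_s}{(q;q)_{a+1}\,(q;q)_b\,(-q;q)_{s+1}}=\frac{c_{s+1}(b)+c_s(b-1)}{(-q;q)_{s+1}}.$$
The rule $c_{s+1}(r)=c_s(r)+q^{s+1}c_s(r-1)$ shows that the last expression equals $\frac12\big(d_q(a,b)-d_q(a+1,b-2)\big)$. Since $d_q(a,b)=-1$ for $b<0$, we get $d_q=2U-1$. Now put $\lambda=-\frac12$ in Theorem 7. ∎

## 5. A related Pfaffian identity

In this section, $\ell(u)=\{u\}$. This function is even, so we may take $g=f$, normalized by
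$$f(k)=\frac{\{1\}\{3\}\cdots\{2k+1\}}{\{k\}!}\qquad(k=0,1,2,\dots).$$
For integers $I,J\ge0$ let $Q(I,J):=U(2I-J,2J-I)-1$.

We now have $G(b,a)=F(a,b)$. By Lemma 6, the sum $Q(I,J)+Q(J,I)$ is therefore independent of $J$, and by symmetry also of $I$. It vanishes at $I=J=0$, because $F(0,0)=1$. Thus $Q$ is skew-symmetric, and for $I\le J$,
$$Q(I,J)=\sum_{t=I+1}^J\frac{f(I)\,f(t)\,[3t+1]\,[I+t]!}{\{2t+1\}\,[2I-t+1]!\,[2t-I]!\,\{I+t+1\}!}.$$
Adjoin an index $*$, preceding all others, with $Q(*,I)=-Q(I,*)=1$. For a finite set $S$ of nonnegative integers, let $\operatorname{Pf}(S)$ be the Pfaffian of $Q$ restricted to $S$ if $|S|$ is even, and to $\{*\}\cup S$ if $|S|$ is odd.

**Theorem 9.** *Let $x,n\ge0$, and let $\varepsilon\in\{0,1\}$ be the parity of $n$. Then*
$$\operatorname{Pf}(x,x+1,\dots,x+n-1)=\prod_{i=\varepsilon}^{n-1}\frac{f(x+i)\,[3x+2i+2]_i}{[x+2i]!\,\{2x+2i+1\}!}\ \prod_{\substack{0\le j\le n-2\\ j\equiv n\ (2)}}\langle2\rangle_j\,\langle2\rangle_{2x+j+1}.\tag{5.1}$$

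*Proof.* Let $S$ be the set of integers from $x$ to $x+n$, and let $S_r$ be $S$ without $x+r$. Consider the minor of $Q$ with rows $\{*\}\cup S_r$ and columns $S$. By (A.2), it equals $\operatorname{Pf}(S_r)\operatorname{Pf}(S)$. (Moving $x+r$ to its place in $S$ produces the same sign on both sides.) The top row of this minor consists of ones. Taking differences of consecutive columns, we therefore get
$$\operatorname{Pf}(S_r)\operatorname{Pf}(S)=\det_{I\in S_r,\ x<J\le x+n}\big(F(2I-J,2J-I)\big).\tag{5.2}$$

Write $Z_n$ for the left-hand side of (5.1). For $r=n$, equation (5.2) says that $Z_nZ_{n+1}=H_n(x-1,x+2)$, which is nonzero. Hence
$$\frac{Z_{n+2}}{Z_n}=\frac{f(x+n)\,f(x+n+1)\,[3x+3n+4]}{\{2x+2n+3\}}\ \kappa_n(x,x+2).$$
This is the product of the factors with $i=n$, $i=n+1$ and $j=n$ in (5.1). Since $Z_0=Z_1=1$, the theorem follows. ∎

## 6. Constant term identities

For $x\ge0$ and $0\le r\le n$ define
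$$T_{n,r}(x):=\operatorname{CT}\left(\frac{\prod_{0\le i<j\le n-1}(1-z_i/z_j)\ \prod_{i=0}^{n-1}(1+z_i^{-1})^{x+i}}{\prod_{0\le i<j\le n-1}(1-z_iz_j)\ \prod_{i=0}^{n-1}(1-z_i)}\ \prod_{i=r}^{n-1}\big(z_i^{-1}+z_i^{-2}\big)\right),$$
where the denominators are expanded as power series. The Robbins–Zeilberger constant term is $T_n(x):=T_{n,n}(x)$. (In [9, (1.1)] the exponents $x+i$ are printed in the reverse order. The order used here is the one that gives the sum of minors in [9, Theorem 1].)

In the next theorem, (6.1) is [9, Theorem 11], and (6.2) is its extension.

**Theorem 10.** *With $\varepsilon$ the parity of $n$,*
$$T_n(x)=2^{\varepsilon x}\prod_{i=\varepsilon}^{n-1}\frac{(3x+2i+2)_i}{(x+2i)!}\prod_{\substack{0\le j\le n-2\\ j\equiv n\ (2)}}j!\,(2x+j+1)!.\tag{6.1}$$
*For every $r$ with $0\le r\le n$,*
$$\begin{aligned}T_{n,r}(x)=T_n(x+1)\sum_{k=r}^n\ &\frac{3x+2+4k}{3x+2}\cdot\frac{(\frac{3x}2+1)_k\,(-n)_k\,(2x+n+2)_k\,(x+1)_{2k}}{k!\,(\frac{3x}2+n+2)_k\,(-\frac x2-n)_k\,(2x+2)_{2k}}\\&\times\frac{(\frac{3x}2+r+1)_k\,(r)_{2k-2r}}{(k-r)!\,(3x+2r+2)_r\,(3x+3r+3)_{2k-2r}}.\end{aligned}\tag{6.2}$$
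*This number is also the sum of all $n\times n$ minors of the matrix $\big(\binom{x+i}{j-i}\big)$ with rows $0\le i\le n$, $i\ne r$, and columns $j\ge0$.*

*Proof.* Row $i$ of this matrix has the generating function $z^i(1+z)^{x+i}$. So the last assertion follows from (A.3).

The sum of row $i$ is $2^{x+i}$. By [9, (2.5)], the sum of the $2\times2$ minors in rows $i<i'$ is $d(x+2i-i',x+2i'-i)$.

In the rational case of Section 5 we have $f=2$ and $Q(I,J)=2^{-I-J}d(2I-J,2J-I)$. Indeed, both sides vanish for $I=J$, and they have the same differences in $J$, by Step 1 of the proof of Theorem 1. Hence the Okada–Stembridge formula gives
$$T_{n,r}(x)=2^{\sum_{I\in S_r}I}\operatorname{Pf}(S_r).$$
For $r=n$, Theorem 9 turns this into (6.1). For $r=0$, it shows that $T_{n,0}(x)=T_n(x+1)$.

Up to a nonzero factor independent of $r$, the determinant in (5.2) is the minor $M_r$ of Section 3 with parameters $(x+1,x+1)$. Therefore $T_{n,r}(x)/T_{n,0}(x)=2^{-r}M_r/M_0$. The rational case of Corollary 5 now gives (6.2). ∎

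For example, $T_2(2)=25$, and (6.2) gives $T_{2,1}(1)=25\,\big(\frac{162}{275}+\frac{14}{275}\big)=16$. This agrees with the direct value $d(-1,5)=16$.

## Appendix

**Determinants and Pfaffians.** For a matrix $A$ indexed by $0,\dots,n$, let subscripts indicate deleted rows and superscripts deleted columns. The Desnanot–Jacobi identity is
$$\det A\cdot\det A_{0,n}^{0,n}=\det A_0^0\,\det A_n^n-\det A_0^n\,\det A_n^0.\tag{A.1}$$
Let $A$ be skew-symmetric, let $S$ be a list of indices, and let $u,v$ be two further indices. Write $\operatorname{pf}$ for the Pfaffian of the principal submatrix on a list. Cayley's identity (see [8]) states that the minor with rows $(u,S)$ and columns $(v,S)$ equals
$$\operatorname{pf}(u,S)\operatorname{pf}(v,S)\quad\text{if $|S|$ is odd},\qquad\operatorname{pf}(S)\operatorname{pf}(u,v,S)\quad\text{if $|S|$ is even}.\tag{A.2}$$
The Okada–Stembridge formula [12, 14] expresses the sum of the maximal minors of a matrix with $n$ rows as a Pfaffian. Its $(i,i')$-entry, for $i<i'$, is the sum of the $2\times2$ minors in rows $i$ and $i'$. If $n$ is odd, the row sums are adjoined as an initial row.

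The Schur–Littlewood identity [11, I.5, Example 4] reads
$$\sum_{0\le k_0<\dots<k_{n-1}}\det\big(z_i^{k_j}\big)=\prod_{i}\frac1{1-z_i}\prod_{i<j}\frac{z_j-z_i}{1-z_iz_j}.\tag{A.3}$$

**Series and theta functions.** For a nonnegative integer $\delta$ we have [3, Corollary 3.3.5]
$${}_3F_2\!\left[\begin{matrix}-\delta,\ b,\ c\\ d,\ e\end{matrix};1\right]=\frac{(d+e-b-c)_\delta}{(e)_\delta}\ {}_3F_2\!\left[\begin{matrix}-\delta,\ d-b,\ d-c\\ d,\ d+e-b-c\end{matrix};1\right].\tag{A.4}$$
Write $[u\pm v]=[u+v][u-v]$. Weierstraß's addition formula and its many-term version [16, Chapter XX] are
$$[z_1\pm z_2][z_3\pm z_4]-[z_1\pm z_4][z_3\pm z_2]=[z_1\pm z_3][z_2\pm z_4],\tag{A.5}$$
$$\sum_{i=1}^t\frac{\prod_{j=1}^t[z_i+c_j]}{\prod_{j\ne i}[z_i-z_j]}=0\qquad\text{if }\sum_{j=1}^t(z_j+c_j)=0.\tag{A.6}$$
The Frenkel–Turaev summation [7] (see also [15, Section 2]), in base $q^2$, is the following. If $A'=A+2$ and $b_1+b_2+b_3+b_4=2A+2n+2$, then
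$$\begin{aligned}&\sum_{k=0}^n\frac{[A+4k]}{[A]}\,\frac{\langle A,\,-2n\rangle_k}{\langle2,\,A'+2n\rangle_k}\prod_{j=1}^4\frac{\langle b_j\rangle_k}{\langle A'-b_j\rangle_k}\\&\qquad=\frac{\langle A',\ A'-b_1-b_2,\ A'-b_1-b_3,\ A'-b_2-b_3\rangle_n}{\langle A'-b_1,\ A'-b_2,\ A'-b_3,\ A'-b_1-b_2-b_3\rangle_n}.\end{aligned}\tag{A.7}$$
Identities (A.5)–(A.7) are homogeneous in $[\,\cdot\,]$. They therefore persist in the rational case, which is the limit $p=0$, $q\to1$.

**Lemma A1.** *The space $\mathcal L$ contains $\{u\}$. It contains $q^{\pm u/2}$ if $p=0$, and $1$ in the rational case.*

*Proof.* In the rational case, the generators of $\mathcal L$ are the functions $u^3+Au+B$ with arbitrary $A,B$, and $\{u\}=2$. If $p=0$, they are the functions $[3u]+Aq^{-u/2}+Bq^{u/2}$ with arbitrary $A,B$, and $\{u\}=q^{-u/2}+q^{u/2}$.

If $p\ne0$, put $z=q^u$. The product defining $\theta$ gives
$$\{u\}=p^{1/2}z^{-3/2}\,\theta(-z)\,\theta(p^{1/2}z)\,\theta(-p^{-1/2}z).$$
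This is a multiple of a generator, because $(-1)\cdot p^{1/2}\cdot(-p^{-1/2})=1$. ∎

**Lemma A2.** *Let $\ell\in\mathcal L$. If $z_1+z_2+z_3=0$, then*
$$\ell(z_1)[z_2-z_3]+\ell(z_2)[z_3-z_1]+\ell(z_3)[z_1-z_2]=0.\tag{A.8}$$
*Furthermore, for all $a,b,k$,*
$$\begin{aligned}&[3\beta+1-4k]\Big(\ell(-2\alpha-1)\,[s+1][s-2k][b+1-2k]-\ell(\alpha)\,[a][a+1+2k][2s+2-2k]\Big)\\&\quad=[3\alpha+1]\Big(\ell(2k-\beta)\,[b-2k][b+1-2k][2s+2-2k]\\&\qquad\qquad\qquad\qquad-\ell(2\beta+1-2k)\,[s-2k][s+1-2k][a+1+2k]\Big).\end{aligned}\tag{A.9}$$

*Proof.* By linearity we may assume that $\ell$ is a generator. Then (A.8) is the case $t=3$ of (A.6), with denominators cleared.

Next take $t=4$, $(z_1,z_2,z_3,z_4)=(u_1,u_2,v_1,v_2)$ and $c_4=-u_1-u_2-v_1-v_2$. Put $\omega_u(z)=[z-u_1][z-u_2][z+u_1+u_2]$, and define $\omega_v$ likewise. Clearing denominators in (A.6) gives
$$[v_1-v_2]\big(\ell(u_1)\,\omega_v(u_2)-\ell(u_2)\,\omega_v(u_1)\big)=[u_1-u_2]\big(\ell(v_2)\,\omega_u(v_1)-\ell(v_1)\,\omega_u(v_2)\big).$$
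For $(u_1,u_2,v_1,v_2)=(\alpha,\ -2\alpha-1,\ 2\beta+1-2k,\ 2k-\beta)$, this is (A.9). ∎
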